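# Exact Ramsey numbers of non-nested and non-separated matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barát, Gyárfás and Tóth conjectured that the Cockayne–Lorimer formula for the Ramsey number of matchings remains valid in ordered complete graphs if the matching must be non-nested, and also if it must be non-separated. We prove the non-nested conjecture for two colours: every 2-colouring of the ordered $K_{3n-1}$ contains a monochromatic non-nested matching with $n$ edges. The result extends, with sharp bounds, to unequal matching sizes and to uniform hypergraphs. We also prove the non-separated conjecture for every number of colours.

## 1. Introduction

Write $[m]=\{1,\dots,m\}$, with its natural order. Two disjoint edges $ab$ and $cd$, with $a<b$, $c<d$ and $a<c$, are *separated* if $b<c$, *crossing* if $c<b<d$, and *nested* if $d<b$. A matching is *non-nested* if it has no nested pair, and *non-separated* if it has no separated pair. An *$n$-matching* is a matching with $n$ edges.

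More generally, call a family of disjoint $r$-subsets of $[m]$ a *non-nested matching* if, for any two distinct members $e,e'$, at most one vertex of $e'$ lies between any two consecutive vertices of $e$. For $r=2$ this is the previous definition.

Let $1\le n_1\le\dots\le n_t$. Define $R^{(r)}_{\rm nn}(n_1,\dots,n_t)$ as the least $m$ such that every $t$-colouring of the $r$-subsets of $[m]$ contains, for some $c$, a non-nested $n_c$-matching of colour $c$. We omit the superscript when $r=2$. Define $R_{\rm ns}(n_1,\dots,n_t)$ in the same way for non-separated matchings in graphs.

For graphs with no order restriction, Cockayne and Lorimer [6] proved that the Ramsey number is
$$
\mathrm{CL}(n_1,\dots,n_t)=n_t+1+\sum_{c=1}^t(n_c-1).
$$
Barát, Gyárfás and Tóth [4, Conjectures 2.5, 2.8 and 4.1] conjectured that $R_{\rm nn}=\mathrm{CL}$ always, and that $R_{\rm ns}(n,\dots,n)=\mathrm{CL}(n,\dots,n)$. They single out the two diagonal statements as their main open problem.

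### Previous results

For non-nested matchings, [4] gives
$$3n-1\le R_{\rm nn}(n,n)\le 4n-3\qquad(n\ge2),$$
and the upper bound $2t(n-1)+1$ for $t\ge2$ colours. It verifies the conjecture for $(2,n)$, $(3,n)$ and $(2,\dots,2)$.

Barát [2] reports that a group including Kovács and Zólomy improved the two-colour bound by a small additive constant and checked the cases up to $n=5$ or $6$. He also states an upper bound of about $(2+\sqrt3)n\approx3.73n$, conditional on a conjectured sharpening of a Turán-type theorem of Barát, Freschi and Tóth [3]. That Turán-type conjecture was recently disproved by de Castro [5].

For non-separated matchings, $R_{\rm ns}=\mathrm{CL}$ was known for $t=2$ by [4], and for $n_1=\dots=n_t=2$ by a theorem of Kaiser and Stehlík [7].

### New results

**Theorem 1.** For all $r\ge2$ and $1\le n_1\le n_2$,
$$R^{(r)}_{\rm nn}(n_1,n_2)=rn_2+n_1-1.$$
In particular, $R_{\rm nn}(n,n)=3n-1$ for every $n$.

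This proves the non-nested conjecture for two colours. For general $r$, it shows that the matching in the two-colour case of the Alon–Frankl–Lovász theorem [1] can be taken non-nested.

**Theorem 2.** For all $t\ge1$ and $1\le n_1\le\dots\le n_t$,
$$R_{\rm ns}(n_1,\dots,n_t)=\mathrm{CL}(n_1,\dots,n_t).$$

This proves the non-separated conjecture in full, together with its off-diagonal version.

**Corollary 3.** For $t\ge2$ colours,
$$R_{\rm nn}(n,\dots,n)\le\lceil 3t/2\rceil(n-1)+2.$$
Moreover, $R_{\rm nn}(n_1,\dots,n_t)=\mathrm{CL}(n_1,\dots,n_t)$ whenever $n_t-1\ge\sum_{c<t}(n_c-1)$.

We do not settle the general non-nested conjecture for $t\ge3$.

All the lower bounds come from the standard construction. Take disjoint sets $A_1,\dots,A_t$ with $|A_c|=n_c-1$ for $c<t$ and $|A_t|=rn_t-1$. Give each $r$-subset of their union the least colour $c$ such that it meets $A_c$. No colour $c$ then contains an $n_c$-matching of any kind. So only the upper bounds need proof.

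Section 2 reduces Theorem 1 to the existence of a certain polynomial, which is constructed in Sections 3 and 4. Section 5 proves Theorem 2 and is independent of the others.

## 2. Reduction of Theorem 1 to a polynomial

Fix $r\ge2$ and put $\rho=r+1$. Given a real function $f$ on $r$-sets, say that a matching *avoids* $\alpha$ if $f(e)\ne\alpha$ for each of its edges $e$.

**Proposition 4.** Let $n\ge1$, let $N=\rho n$, and let $f:\binom{[N]}r\to\mathbb R$. There is a monic real polynomial $P$ of degree $n$ with the following properties for every $\alpha\in\mathbb R$.

1. If $P(\alpha)\ne0$, then $\{2,\dots,N\}$ contains a non-nested $n$-matching avoiding $\alpha$.
2. If $1\le k\le n-1$ and $P^{(k)}(\alpha)\ne0$, then $\{\rho k+1,\dots,N\}$ contains a non-nested $(n-k)$-matching avoiding $\alpha$.

**Proof of Theorem 1 from Proposition 4.** We first prove $R^{(r)}_{\rm nn}(n,n)\le\rho n-1$ by induction on $n$. The case $n=1$ is trivial.

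Let $n\ge2$ and $N=\rho n$. Suppose that $f$ colours the $r$-subsets of $\{2,\dots,N\}$ with $0$ and $1$, with no monochromatic non-nested $n$-matching. Extend $f$ arbitrarily to $\binom{[N]}r$, and take $P$ from Proposition 4. Part 1 gives
$$P(0)=P(1)=0.$$

Let $1\le k\le n-1$. By induction, $\{2,\dots,\rho k\}$ contains a non-nested $k$-matching of some colour $c\in\{0,1\}$. Then $\{\rho k+1,\dots,N\}$ contains no non-nested $(n-k)$-matching of colour $c$, since the union of the two matchings would be non-nested. Part 2 gives $P^{(k)}(1-c)=0$. Thus each of $P',\dots,P^{(n-1)}$ vanishes at $0$ or at $1$.

We claim that $P^{(k)}$ has two distinct zeros in $[0,1]$ for every $0\le k\le n-1$. This holds for $k=0$. If it holds for $k-1$, then Rolle's theorem gives a zero of $P^{(k)}$ in the open interval $(0,1)$, and we have just found another at an endpoint. This proves the claim. But $P^{(n-1)}$ has degree exactly one, a contradiction. (This use of Rolle's theorem is classical in two-point interpolation; compare Pólya [9].)

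For $n_1\le n_2$ we pad the vertex set, as in [4]. Given a 2-colouring on $rn_2+n_1-1$ vertices, append $n_2-n_1$ new vertices and give colour 1 to every edge meeting them. There are now $\rho n_2-1$ vertices, so there is a monochromatic non-nested $n_2$-matching. If it has colour 2, it uses no new vertex. If it has colour 1, at least $n_1$ of its edges use no new vertex. ∎

**Proof of Corollary 3.** Split the colours into two groups, and let $A\ge B$ be the sums of $n_c-1$ over the two groups. Treat each group as a single colour. By Theorem 1, any colouring on $2A+B+2$ vertices contains a non-nested $(A+1)$-matching in the first group or a non-nested $(B+1)$-matching in the second. In either case, this matching has at least $n_c$ edges of some colour $c$. Hence
$$R_{\rm nn}(n_1,\dots,n_t)\le2A+B+2.$$
For the first assertion, use groups of sizes $\lceil t/2\rceil$ and $\lfloor t/2\rfloor$. For the second, use $\{t\}$ and $[t-1]$. ∎

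## 3. A smooth family of random matchings

Fix $n$, $N=\rho n$ and $f$ as in Proposition 4. For every $h=(h_1,\dots,h_n)\in\mathbb R^n$ we construct a random non-nested matching $E_1(h),\dots,E_n(h)$ in $[N]$.

Informally, we interleave $n$ infinite tracks of slots. Track $i$ carries mass $\rho$ near a position determined by $h_i$, and we choose $r$ consecutive full slots on it. Each chosen slot is then sent to a vertex by rounding the total mass that precedes it.

### Weights

Fix a smooth nondecreasing function $\varphi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\ell,q\in\mathbb Z$, put
$$
u_\ell(x)=\varphi(x-3\ell+3\rho)-\varphi(x-3\ell),
\qquad
w_q(x)=\varphi(x-3q+2)-\varphi(x-3q-1).
$$
These functions take values in $[0,1]$. Directly from the definitions,
$$u_\ell(x)>0\ \Longrightarrow\ 3\ell-3\rho<x<3\ell+1,\tag{1}$$
$$3\ell-3\rho+1\le x\le3\ell\ \Longrightarrow\ u_\ell(x)=1,\tag{2}$$
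$$w_q(x)>0\ \Longrightarrow\ 3q-2<x<3q+2.\tag{3}$$
The following sums are therefore locally finite, and they telescope:
$$\sum_\ell u_\ell(x)=\rho,\qquad \sum_q w_q(x)=1.\tag{4}$$
If $q+1\le\ell\le q+r$, then $3\ell-3\rho+1\le3q-2$ and $3\ell\ge3q+3$. So (2) and (3) give
$$w_q(x)>0\ \Longrightarrow\ u_{q+1}(x)=\dots=u_{q+r}(x)=1.\tag{5}$$

### Slots and rounding

A *slot* is a pair $s=(\ell,i)\in\mathbb Z\times[n]$. We call $\ell$ its *level* and $i$ its *track*. Order the slots lexicographically, first by level and then by track.

Given $h$, the *mass* of $s=(\ell,i)$ is $\mu_s(h)=u_\ell(h_i)$. A slot is *full* if its mass is $1$. By (4), each track has total mass $\rho$, so all slots together have mass $N$. Put
$$p_s(h)=\sum_{s'<s}\mu_{s'}(h).$$
This is a smooth function of $h$.

The slots are order-isomorphic to $\mathbb Z$. We can therefore choose nonempty open intervals $I_s\subset(0,1)$ such that $I_s$ lies entirely to the left of $I_{s'}$ whenever $s<s'$. Let $\theta_s\in I_s$ be independent random variables, each with a smooth density compactly supported in its interval. These choices do not depend on $h$. Define
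$$V_s(h)=\lceil p_s(h)+\theta_s\rceil.$$
Always $V_s(h)>p_s(h)$. If $s$ is full, then $0\le p_s(h)\le N-1$, so $V_s(h)\in[N]$. If $s<s'$ and $s$ is full, then $p_{s'}(h)\ge p_s(h)+1$ and $\theta_{s'}>\theta_s$, so $V_{s'}(h)\ge V_s(h)+1$. Thus
$$s\mapsto V_s(h)\text{ is a strictly increasing map from the full slots to }[N].\tag{6}$$

### The matching

For each $i\in[n]$, choose a random integer $q_i$ with $\Pr(q_i=q)=w_q(h_i)$, independently of all other choices. Set
$$E_i(h)=\{V_{(q_i+1,i)}(h),\dots,V_{(q_i+r,i)}(h)\}.$$
The slots used here are full by (5), so $E_i(h)$ is an $r$-subset of $[N]$ by (6). Define
$$z_i(h)=\mathbb E\,f(E_i(h)).$$

**Lemma 5.** Put $D=3\rho+1$.

(a) The edges $E_1(h),\dots,E_n(h)$ always form a non-nested matching.

(b) If $S\subseteq[n]$ and $z_i(h)\ne\alpha$ for all $i\in S$, then with positive probability the matching $\{E_i(h):i\in S\}$ avoids $\alpha$.

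(c) Each $z_i$ is smooth on $\mathbb R^n$.

(d) Suppose that $T\subseteq[n]$ and $h_i-h_j>D$ for all $i\in T$ and $j\notin T$. Then, for each $i\in T$, the edge $E_i(h)$ lies in the last $\rho|T|$ vertices of $[N]$, and
$$\frac{\partial z_i}{\partial h_j}(h)=0\qquad\text{for all }j\notin T.$$

*Proof.* (a) Between two consecutive slots of one track there is exactly one slot of each other track. So the $n$ chosen sets of slots are disjoint and non-nested. By (6), the same holds for their images.

(b) For fixed $h$, the edges $E_i(h)$ are independent, since each depends only on the random choices for its own track. For $i\in S$, the event $f(E_i(h))\ne\alpha$ has positive probability. Hence so does the intersection of these events.

(c) Let $G_s$ be the distribution function of $\theta_s$. For each integer $v$,
$$\Pr(V_s(h)=v)=G_s(v-p_s(h))-G_s(v-1-p_s(h))$$
is smooth in $h$. Moreover,
$$
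z_i(h)=\sum_q w_q(h_i)\sum_{1\le v_1<\dots<v_r\le N}
f(\{v_1,\dots,v_r\})\prod_{k=1}^r\Pr\bigl(V_{(q+k,i)}(h)=v_k\bigr),
$$
and this sum is locally finite.

(d) Suppose that $(\ell,i)$ and $(\ell',j)$ have positive mass, where $i\in T$ and $j\notin T$. By (1),
$$3\ell>h_i-1>h_j+3\rho>3\ell'.$$
So all the mass on tracks outside $T$ precedes every positive-mass slot $s$ on a track in $T$. For such a slot,
$$p_s(h)=\rho(n-|T|)+\sum_{\substack{s'<s\\ s'\in\mathbb Z\times T}}\mu_{s'}(h).$$
In particular, $V_s(h)>\rho(n-|T|)$, which is the first assertion.

The hypothesis of (d) defines an open set of points $h$. On that set, the displayed formula shows that the distribution of $E_i(h)$, for $i\in T$, depends only on the coordinates indexed by $T$. This gives the second assertion. ∎

## 4. Proof of Proposition 4

We obtain $P$ by integrating a Jacobian determinant that depends polynomially on a parameter. This device is familiar from analytic proofs of Brouwer's theorem, such as Milnor's [8].

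Set
$$a=-D-1,\qquad b=nD,\qquad \chi(x)=\varphi(x+1).$$
Thus $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Define the smooth functions
$$Y_i(h,\alpha)=\chi(h_i)\bigl(\alpha-z_i(h)\bigr),\qquad i\in[n].$$
For $S\subseteq[n]$, let
$$Q_S=\{h\in[a,b]^n:\ h_j=a\text{ for all }j\notin S\},$$
which we identify with the cube $[a,b]^S$. Put
$$
J_S(h,\alpha)=\det\left(\frac{\partial Y_i}{\partial h_j}\right)_{i,j\in S},
\qquad
P_S(\alpha)=\int_{Q_S}J_S(h,\alpha)\prod_{i\in S}dh_i.
$$
By convention $J_\varnothing=P_\varnothing=1$. Each $P_S$ is a polynomial in $\alpha$ of degree at most $|S|$.

**Lemma 6.** For every $S\subseteq[n]$,
$$P_S'=\sum_{g\in S}P_{S\setminus\{g\}}.$$

*Proof.* We have $\partial Y_g/\partial\alpha=\chi(h_g)$. So the $\alpha$-derivative of row $g$ of the Jacobian matrix has $\chi'(h_g)$ on the diagonal and zeros elsewhere. Differentiating the determinant row by row gives
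$$\frac{\partial J_S}{\partial\alpha}=\sum_{g\in S}\chi'(h_g)J_{S\setminus\{g\}}.$$
Fix $\alpha$ and $g\in S$, and write $U=S\setminus\{g\}$. It suffices to prove
$$\int_{Q_S}\chi'(h_g)J_U\prod_{i\in S}dh_i=P_U(\alpha).\tag{7}$$

Orient $Q_S$ by $dh_g\wedge\bigwedge_{i\in U}dh_i$, with all products over $U$ taken in increasing order. On $Q_S$ consider the differential form
$$\psi=(\chi(h_g)-1)\bigwedge_{i\in U}dY_i.$$
The left side of (7) is $\int_{Q_S}d\psi$. By Stokes' theorem it equals $\int_{\partial Q_S}\psi$. There are four kinds of facets.

*The facet $h_g=a$.* This facet is $Q_U$. Its boundary orientation is opposite to $\bigwedge_{i\in U}dh_i$, and $\chi(h_g)-1=-1$ on it. It contributes $P_U(\alpha)$.

*The facet $h_g=b$.* Here $\chi(h_g)-1=0$, so the contribution is zero.

*A facet $h_i=a$ with $i\in U$.* The function $Y_i$ vanishes on a neighbourhood of this facet, so the contribution is zero.

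*A facet $h_i=b$ with $i\in U$.* We show that the restriction of $\psi$ to this facet vanishes at each point $h$. This is clear if $h_g\ge0$.

If $h_g<0$, then $h_i-h_g>nD$. Arrange the $n$ coordinates of $h$ in increasing order. Some two consecutive values in $[h_g,h_i]$ differ by more than $D$. Let $T$ be the set of indices of the coordinates above this gap. Then $i\in T$. Also $T\subseteq U$, because $h_g$ lies below the gap and every coordinate outside $S$ equals $a\le h_g$.

By Lemma 5(d), at the point $h$ the $|T|$ covectors $dY_j$, $j\in T$, lie in the span of the $dh_k$, $k\in T$. On the facet, $dh_i=0$. Their restrictions therefore lie in a space of dimension $|T|-1$, and their exterior product is zero. So this facet also contributes zero.

This proves (7). ∎

We need one more observation.

**Lemma 7.** Fix $\alpha$ and a nonempty $S\subseteq[n]$, and let $W$ be an open subset of $(a,b)^S\subset Q_S$. If $\int_WJ_S\ne0$, then there is $h\in W$ such that
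$$h_i>-1\quad\text{and}\quad z_i(h)\ne\alpha\qquad\text{for all }i\in S.$$

*Proof.* The Jacobian $J_S$ is nonzero at some point of $W$. By the inverse function theorem, the image of $W$ under $(Y_i)_{i\in S}$ contains a nonempty open subset of $\mathbb R^S$. So at some $h\in W$ all the $Y_i$, $i\in S$, are nonzero. The conclusion follows from the definition of $Y_i$. ∎

### The polynomial

On $[0,b]^n$ we have $Y_i=\alpha-z_i$ for every $i$. Therefore
$$C=\int_{[0,b]^n}J_{[n]}\,dh_1\cdots dh_n$$
does not depend on $\alpha$. Define
$$P=P_{[n]}-C.$$
Repeated use of Lemma 6 gives
$$P^{(k)}=k!\sum_{|S|=n-k}P_S\qquad(1\le k\le n).\tag{8}$$
In particular, $P^{(n)}=n!$, so $P$ is monic of degree $n$.

### Verification of part 1

By the definition of $C$, the value $P(\alpha)$ is the integral of $J_{[n]}$ over
$$W=\{h\in(a,b)^n:\ \min_i h_i<0\}.$$
Suppose $P(\alpha)\ne0$, and take $h\in W$ from Lemma 7. By Lemma 5(a) and (b), some outcome of $E_1(h),\dots,E_n(h)$ is a non-nested $n$-matching avoiding $\alpha$. It remains to check that it does not use vertex $1$.

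Some coordinate $h_g$ lies in $(-1,0)$. By (2), the slot $(0,g)$ is full. Since every $h_i>-1$, (3) forces every $q_i\ge0$. Thus each slot $s$ used in the matching has level at least $1$, and so comes after $(0,g)$. Hence $V_s(h)>p_s(h)\ge1$, as required.

### Verification of part 2

Suppose $1\le k\le n-1$ and $P^{(k)}(\alpha)\ne0$. By (8), $P_S(\alpha)\ne0$ for some $S$ of size $n-k$. Apply Lemma 7 with $W=(a,b)^S$ to obtain $h\in Q_S$. For $i\in S$ and $j\notin S$,
$$h_i-h_j>-1-a=D.$$
By Lemma 5(d), the edges $E_i(h)$, $i\in S$, lie in $\{\rho k+1,\dots,N\}$. By Lemma 5(a) and (b), some outcome of these edges is a non-nested $(n-k)$-matching avoiding $\alpha$.

This completes the proofs of Proposition 4, Theorem 1 and Corollary 3. ∎

## 5. Proof of Theorem 2

We use König's theorem: in a bipartite graph, the maximum size of a matching equals the minimum size of a vertex cover. We also use the fact that a vertex cover of a complete bipartite graph contains one of its two sides.

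Put
$$K=\sum_{c=1}^t(n_c-1),\qquad m=K+n_t+1.$$
Suppose that some $t$-colouring of the complete graph on $[m]$ has no non-separated $n_c$-matching of colour $c$, for any $c$.

For $0\le j\le m$, let $B_j$ be the complete bipartite graph with sides $\{1,\dots,j\}$ and $\{j+1,\dots,m\}$. Every matching in $B_j$ is non-separated. By König's theorem, the edges of colour $c$ in $B_j$ have a vertex cover $C_j^c$ of size at most $n_c-1$. The union
$$U_j=\bigcup_{c=1}^tC_j^c$$
covers $B_j$, so it contains one side of $B_j$. Also $|U_j|\le K$.

Choose the largest $j$ with $\{1,\dots,j\}\subseteq U_j$. It exists because $j=0$ qualifies, and it satisfies $j\le K\le m-2$. Set
$$L=\{1,\dots,j\},\qquad R=\{j+2,\dots,m\}.$$
Then $L\subseteq U_j$. By the maximality of $j$, we also have $R\subseteq U_{j+1}$.

We now pass from $U_j$ to $U_{j+1}$ one colour at a time. For $0\le s\le t$, let
$$W_s=\bigcup_{c\le s}C_{j+1}^c\ \cup\ \bigcup_{c>s}C_j^c.$$
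Each $W_s$ has size at most $K$. Every edge between $L$ and $R$ belongs to both $B_j$ and $B_{j+1}$, so each $W_s$ covers all these edges. Hence each $W_s$ contains $L$ or $R$.

Since $W_0\supseteq L$ and $W_t\supseteq R$, there is $s\in[t]$ with $W_{s-1}\supseteq L$ and $W_s\supseteq R$. Finally, $W_s\subseteq W_{s-1}\cup C_{j+1}^s$. Therefore
$$
m-1=|L\cup R|\le|W_{s-1}|+|C_{j+1}^s|\le K+n_s-1\le m-2,
$$
a contradiction. ∎
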